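\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dt}{\partial_t}
\newcommand{\lp}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Xz}{\mathfrak{X}^0(t)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[A short proof of asymptotics for a KdV-type equation]
{A short proof of the long-time asymptotics for a higher-order KdV-type
equation with critical nonlinearity}
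\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B40}
\keywords{KdV-type equation, long-time asymptotics, self-similar solution}

\begin{document}

\begin{abstract}
Okamoto used wave packets to describe the small solutions of
\[
\dt u+\frac1m|\dx|^{m-1}\dx u=\dx(u^m),\qquad m\ge4,
\]
in a decaying, a self-similar, and an oscillatory region. We give a short
proof of this theorem, including all of its $L^\infty$ and $L^2$ error bounds.
The wave packet analysis is replaced by the inequality
$|h|^2\le2\int|hh'|$, applied to increments of the Fourier profile. The proof
needs smallness only of $u_0$ and $xu_0$ in $L^2$, and it improves the rate of
uniform convergence to the self-similar solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge4$ be an integer. This paper is about small real-valued solutions of
\begin{equation}\label{eq}
\dt u+\frac1m|\dx|^{m-1}\dx u=\dx(u^m),\qquad u(0)=u_0,
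\end{equation}
where $|\dx|$ is the Fourier multiplier with symbol $|\xi|$. For $m=3$ the
same formula gives the modified Korteweg-de Vries (mKdV) equation. The flow
conserves $\int u\,dx$ and $\int u^2dx$. It commutes with translations, with
the reflection $u\mapsto u(-t,-x)$, and with the scaling
\begin{equation}\label{scaling}
u_\mu(t,x):=\mu u(\mu^mt,\mu x),\qquad\mu>0.
\end{equation}
The scaling leaves $\int u\,dx$ unchanged. This makes the nonlinearity
critical: when the mass is not zero, its effect persists for all time in the
region $|x|\lesssim t^{1/m}$.

Small data scattering for higher powers was studied by Sidi, Sulem, and Sulem
\cite{SSS} and by Kenig, Ponce, and Vega \cite{KPV}. For third-order
dispersion, Hayashi and Naumkin \cite{HN98} treated every power above three;
see \cite{Seg} for a recent refinement. The asymptotics for mKdV were found by
inverse scattering in \cite{DZ} and by PDE methods in
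\cite{HN99,HN01,HN16,HG,GPR,CCV}.

For \eqref{eq} with $m\ge4$, the asymptotics are due to Okamoto \cite{Oka},
who had earlier considered fifth-order equations in \cite{Oka5}. The proof
splits each dyadic piece of the solution into hyperbolic and elliptic parts,
and then tests the solution by wave packets, as in \cite{IT,HG}. Wang
\cite{Wang} gave another proof of pointwise asymptotics for $m=5$ and
$u_0\in H^2$, $xu_0\in L^2$. It rests on a space-time resonance analysis of a
four-dimensional oscillatory integral. Our purpose is to prove the whole of
Okamoto's theorem without analyzing the oscillations of the nonlinear term.

We write $\omega(\xi):=\frac1m|\xi|^{m-1}\xi$ and
$\lp(t):=\F^{-1}e^{-it\omega}\F$. Linear waves of frequency $\pm\xi$ travel
along $x=t|\xi|^{m-1}$. A localized linear solution is therefore small on the
left, and on the right it oscillates with the phase
\[
\phi(t,x):=\frac{m-1}{m}\,t^{-\frac1{m-1}}x^{\frac m{m-1}}-\frac\pi4 .
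\]

\subsection{Main result}

Let $\Sigma^s$ be the space with norm
$\|f\|_{\Sigma^s}:=\|f\|_{H^s}+\|xf\|_{L^2}$. Solutions are understood in the
sense of Duhamel's formula.

\begin{thm}\label{thm}
Let $m\ge4$ and $0\le s<1$. Suppose that $u_0\in\Sigma^s$ is real-valued and
$\|u_0\|_{\Sigma^0}\le\eps\ll1$. Then \eqref{eq} has exactly one global
solution with $\lp(-t)u\in C(\R;\Sigma^s)$. Put $y:=t^{-1/m}x$ and
$\rho:=\frac1m(\frac1{2m}-\eps)$. For $t\ge1$ we have
\begin{equation}\label{decay}
|\dx^ku(t,x)|\lesssim\eps\,t^{-\frac{k+1}m}
\lr{y}^{\frac k{m-1}-\frac{m-2}{2(m-1)}},\qquad k=0,1,\dots,m-2,
\end{equation}
together with the following estimates.

\smallskip\noindent
{\rm (i) Decaying region.}
\[
\big\|t^{\frac1m}\lr{y}^{\frac{2m-3}{2(m-1)}}u\big\|_{L^\infty_x(\R_-)}
+\big\|t^{\frac1{2m}}\lr{y}u\big\|_{L^2_x(\R_-)}\lesssim\eps.
\]

\noindent
{\rm (ii) Self-similar region.} There is a solution $Q$ of
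\begin{equation}\label{ode}
|\dy|^{m-1}Q-yQ-mQ^m=0
\end{equation}
with $\|Q\|_{L^\infty}\lesssim\eps$ such that, with
$\Xz:=\{x:|y|\lesssim t^{(m-1)\rho}\}$,
\begin{align*}
\|u(t)-t^{-\frac1m}Q(y)\|_{L^\infty_x(\R)}&\lesssim\eps\,t^{-\frac1m-m\rho},\\
\|u(t)-t^{-\frac1m}Q(y)\|_{L^2_x(\Xz)}&\lesssim\eps\,t^{-\frac1{2m}-(m-1)\rho}.
\end{align*}

\noindent
{\rm (iii) Oscillatory region.} There is a unique $W$ with
$W(-\xi)=\ol{W(\xi)}$ and $\|W\|_{L^\infty\cap L^2}\lesssim\eps$ such that,
for $x>0$ and $\xi>0$,
\begin{align*}
u(t,x)&=\frac2{\sqrt{m-1}}\,t^{-\frac1m}y^{-\frac{m-2}{2(m-1)}}
\Re\Big\{W\big((x/t)^{\frac1{m-1}}\big)e^{i\phi(t,x)}\Big\}+\err_x,\\
\wh u(t,\xi)&=W(\xi)e^{-\frac1mit\xi^m}+\err_\xi,
\end{align*}
where
\begin{gather*}
\big\|t^{\frac1m}y^{\frac{3(m-2)}{4(m-1)}}\err_x\big\|_{L^\infty_x(\R_+)}
+\big\|t^{\frac1{2m}}y^{\frac{m-2}{2(m-1)}}\err_x\big\|_{L^2_x(\R_+)}
\lesssim\eps,\\
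\big\|(t^{\frac1m}\xi)^{\frac{m-2}4}\err_\xi\big\|_{L^\infty_\xi(\R_+)}
+\big\|t^{\frac1{2m}}(t^{\frac1m}\xi)^{\frac{m-2}2}\err_\xi\big\|_{L^2_\xi(\R_+)}
\lesssim\eps.
\end{gather*}
\end{thm}

\begin{rmk}
The case $s=\frac{m-1}{2m}$ contains \cite[Theorem 1.1]{Oka}. There the data
are small in $\Sigma^s$, and (i) and (iii) are stated only for
$|y|\gtrsim t^{(m-1)\rho}$ and $t^{1/m}\xi\gtrsim t^\rho$. The first bound in
(ii) is stated there on $\Xz$, with $(m-\frac32)\rho$ in place of $m\rho$.
The factor $e^{+it\xi^m/m}$ in the frequency expansion of that theorem is a
misprint; compare \cite[Proposition 4.4]{Oka}.
\end{rmk}

\subsection{Outline of the proof}

We work with the profile $g$ and the function $\Lambda u$ given by
\[
g(t):=e^{it\omega}\wh u(t),\qquad
\Lambda u:=\lp(t)x\lp(-t)u+mtu^m .
\]
Formally, $\dx\Lambda u$ is the derivative of $u_\mu$ at $\mu=1$. In
self-similar variables we set
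\[
U(t,y):=t^{\frac1m}u(t,t^{\frac1m}y),\quad
G(t,\eta):=g(t,t^{-\frac1m}\eta),\quad
V(t,y):=(\Lambda u)(t,t^{\frac1m}y).
\]
Then $\wh U=e^{-i\omega}G$. Since $\lp(t)x\lp(-t)=x-t|\dx|^{m-1}$, we have
\begin{equation}\label{key}
V=yU-|\dy|^{m-1}U+mU^m,\qquad\text{that is,}\qquad
ie^{-i\omega}\partial_\eta G=\wh V-m\wh{U^m}.
\end{equation}
The quantity to be bounded is
\[
\|G\|_Y:=\|G\|_{L^\infty}+\|\partial_\eta G\|_{L^2}
=\|g\|_{L^\infty}+t^{-\frac1{2m}}\|\partial_\xi g\|_{L^2}.
\]
This framework, with the energy estimate for $\Lambda u$, comes from Hayashi
and Naumkin \cite{HN98,HN99,HN01}. Versions of it are used in
\cite{HG,GPR,CCV,Oka,Wang}.

In \S\ref{S:energy} we estimate the difference of two solutions. This gives
uniqueness, and, through the symmetries, the bounds for $\Lambda u$ and for
the $H^s$ norm. No local smoothing or fractional Leibniz estimates are needed.

In \S\ref{S:decay} we derive every linear estimate from one integration by
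parts against an incomplete Airy-type integral. Pointwise bounds of this kind
appear in \cite{HN01,GPR,CCV} for $m=3$ and in \cite{Wang} for $m=5$. The same
kernel is used in \cite{CCV} to bound $\dx u$ in the decaying region. Here it
also gives the weighted $L^2$ errors.

The main simplification is in \S\ref{S:profile}, where $g$ is bounded in
$L^\infty$. For $m\ge4$, the linear decay rates alone put $U^m$ in $H^{m-2}$.
Hence $g(2t)-g(t)$ has size $t^{-1/(2m)}$ in $L^2$, while its derivative has
size $t^{1/(2m)}$. Interpolating such bounds is a familiar device in
scattering theory, but here it just fails to give a summable series. The spare
derivatives of $U^m$ supply a negative power of $t^{1/m}|\xi|$, and with this
factor the series converges for each $\xi$, uniformly.

In \S\ref{S:proof} we construct the solution and read off its asymptotics. The
function $Q$ is obtained by subtracting \eqref{key} at two times and using
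that $G(t,0)$ is constant. For mKdV, the related idea of comparing $u$ with a
self-similar solution of the same mass appears in \cite{CCV,Stew}.

\subsection{Notation}

The Fourier transform is
$\wh f(\xi)=\F f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f\,dx$. We write
$\|\cdot\|_p$ for the norm of $L^p(\R)$, $\lr{y}=(1+y^2)^{1/2}$, and
$\R_\pm=\{\pm x>0\}$. Unless otherwise indicated, implicit constants depend
only on $m$ and on the constant in the definition of $\Xz$. Throughout,
\[
\beta:=\frac{m-2}2\ge1,\qquad r:=|y|^{\frac1{m-1}},\qquad\text{so that}\quad
|dy|=(m-1)r^{2\beta}dr .
\]
The Hardy-Littlewood maximal operator $\M$ is bounded on $L^2$. If $|\kappa|$
has an even majorant that decreases on $\R_+$ and has integral $A$, then
$|\kappa*F|\le A\,\M F$ pointwise; see \cite[Chapters I and II]{Stein}.

\section{Energy estimates}\label{S:energy}

We call a real-valued solution $u\in C([0,T];L^2)$ of \eqref{eq}
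\emph{admissible} if, for some $K<\infty$,
\begin{equation}\label{adm}
\|u(t)\|_2+t^{\frac2m}\|\dx u(t)\|_\infty\le K,\qquad0<t\le T.
\end{equation}
Put $b(t):=\|u(t)\|_\infty^{m-2}\|\dx u(t)\|_\infty$. The inequality
$\|u\|_\infty^3\lesssim\|u\|_2^2\|\dx u\|_\infty$ gives
\begin{equation}\label{short}
\|u\|_\infty\lesssim Kt^{-\frac2{3m}},\qquad
b\lesssim K^{m-1}t^{-\frac{2(m+1)}{3m}},\qquad
\|u^m\|_2\lesssim K^mt^{-\frac{2(m-1)}{3m}}.
\end{equation}
Note that $\frac{2(m+1)}{3m}\le\frac56$. Thus $b\in L^1(0,T)$,
$u^m\in L^1((0,T);L^1\cap H^1)$, and $tu^m\in C([0,T];L^2)$. Duhamel's formula
reads
\begin{equation}\label{duh}
g(t,\xi)=\wh{u_0}(\xi)+i\xi\int_0^te^{i\tau\omega(\xi)}\wh{u^m}(\tau,\xi)\,d\tau.
\end{equation}
If $u_0\in\Sigma^0\subset L^1$, it follows that $g(t)$ is continuous in $\xi$
and that $g(t,0)=\wh{u_0}(0)$.

\begin{lem}\label{lem:diff}
Let $u$ and $v$ be admissible on $[0,T]$, and put
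\[
B_{u,v}:=(\|u\|_\infty+\|v\|_\infty)^{m-2}(\|\dx u\|_\infty+\|\dx v\|_\infty)
\in L^1(0,T).
\]
Then $\|u(t)\|_2$ is constant, and $z:=u-v$ satisfies
\begin{equation}\label{diff}
\|z(t)\|_2\le\exp\Big(C\Big|\int_\tau^tB_{u,v}\Big|\Big)\|z(\tau)\|_2,
\qquad t,\tau\in[0,T].
\end{equation}
If $\dx^{-1}z(0)\in L^2$, then $w:=\dx^{-1}z$ belongs to $C([0,T];L^2)$ and
also satisfies \eqref{diff}.
\end{lem}

\begin{proof}
Write $u^m-v^m=az$ with $a:=\sum_{j=0}^{m-1}u^jv^{m-1-j}$, so that
$\|\dx a\|_\infty\lesssim B_{u,v}$. The functions $\lp(-t)z$ and $\lp(-t)w$
are absolutely continuous in $L^2$, with derivatives $\lp(-t)\dx(az)$ and
$\lp(-t)(a\dx w)$. Integration by parts gives
\[
\frac d{dt}\|z\|_2^2=\int(\dx a)z^2dx,\qquad
\frac d{dt}\|w\|_2^2=-\int(\dx a)w^2dx.
\]
It is justified because $az^2$ and $aw^2$ lie in $W^{1,1}$ for $t>0$. Now
apply Gronwall's inequality. For $v=0$ the first integral is
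$(m-1)\int u^m\dx u\,dx=0$.
\end{proof}

We apply this lemma with $v$ a translate or a dilate of $u$.

\begin{lem}\label{lem:energy}
Let $u$ be admissible on $[0,T]$, with $u_0\in\Sigma^s$ and $0\le s<1$. Then
$\lp(-t)u\in C([0,T];\Sigma^s)$ and
\begin{equation}\label{energy}
\|\Lambda u(t)\|_2\le\exp\Big(C\Big|\int_\tau^tb\Big|\Big)\|\Lambda u(\tau)\|_2,
\qquad t,\tau\in[0,T].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{diff},
$\|u(t,\cdot+h)-u(t)\|_2\lesssim_{K,T}\|u_0(\cdot+h)-u_0\|_2$. For $0<s<1$ we
have
\[
\|\varphi\|_{\dot H^s}^2=c_s\int\|\varphi(\cdot+h)-\varphi\|_2^2\,|h|^{-1-2s}dh,
\]
so $u\in C([0,T];H^s)$ by dominated convergence.

For $\frac12<\mu<1$, the solution $u_\mu$ in \eqref{scaling} is admissible on
$[0,T]$ and has profile $g(\mu^mt,\xi/\mu)$. Put
$w_\mu:=(1-\mu)^{-1}\dx^{-1}(u-u_\mu)$. By \eqref{duh},
\begin{equation}\label{quot}
e^{it\omega(\xi)}\wh{w_\mu}(t,\xi)=\frac{g(t,\xi)-g(t,\xi/\mu)}{i(1-\mu)\xi}
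+\frac1{\mu(1-\mu)}\int_{\mu^mt}^t
\big(e^{i\tau\omega}\wh{u^m}(\tau)\big)(\xi/\mu)\,d\tau.
\end{equation}
Let $\mu\to1$. The second term tends to $mte^{it\omega}\wh{u^m}(t)$ in $L^2$.
The first tends to $i\partial_\xi g(t)$ as a distribution on
$\R\setminus\{0\}$. If $g(t)\in H^1$, it equals
$\frac i{1-\mu}\int_1^{1/\mu}\partial_\xi g(t,\theta\xi)\,d\theta$ and so
converges in $L^2$. Hence $w_\mu(t)\to\Lambda u(t)$ in $L^2$ whenever
$g(t)\in H^1$, and in particular at $t=0$.

The functions $\|u(t)\|_\infty$ and $\|\dx u(t)\|_\infty$ belong to
$L^{m+1}(0,T)$ and $L^{(m+1)/3}(0,T)$, respectively. Dilations in $t$ act
continuously on these spaces, so H\"older's inequality gives
$B_{u,u_\mu}\to2^{m-1}b$ in $L^1(0,T)$. By Lemma \ref{lem:diff}, $w_\mu(t)$
stays bounded in $L^2$ for every $t$. Then \eqref{quot} shows that
$\partial_\xi g(t)\in L^2(\R\setminus\{0\})$, and $g(t)\in H^1$ because $g(t)$
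is continuous at $0$. We can now let $\mu\to1$ in \eqref{diff} for $w_\mu$,
which proves \eqref{energy}.

By \eqref{energy}, the $L^2$ norm of
$\lp(-t)\Lambda u=x\lp(-t)u+\lp(-t)(mtu^m)$ is continuous in $t$. This
function is also continuous in $\mathcal S'$, hence weakly and then strongly
continuous in $L^2$. Therefore $x\lp(-t)u\in C([0,T];L^2)$.
\end{proof}

\section{Decay estimates}\label{S:decay}

This section is purely linear, and time plays no role in its main statement.

\begin{prop}\label{prop:lin}
Let $G\in H^1(\R)$ satisfy $G(-\eta)=\ol{G(\eta)}$. Put
$U:=\F^{-1}[e^{-i\omega}G]$ and
\[
E(y):=U(y)-\frac2{\sqrt{m-1}}\,r^{-\beta}\,\Re\{G(r)e^{i\phi(1,y)}\},\qquad y>0.
\]
Then $U\in C^{m-2}(\R)$, and
\begin{gather}
|\dy^kU(y)|\lesssim\lr{r}^{k-\beta}\|G\|_Y,\qquad k=0,1,\dots,m-2,\label{L1}\\
|U(y)|\lesssim\lr{r}^{\frac12-\beta}\|G'\|_2\qquad\text{if }G(0)=0,\label{L2}\\
\|\lr{r}^{m-\frac32}U\|_{L^\infty_y(\R_-)}+\|\lr{y}U\|_{L^2_y(\R_-)}
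\lesssim\|G\|_Y,\label{L3}\\
\|r^{\frac32\beta}E\|_{L^\infty_y(\R_+)}+\|r^\beta E\|_{L^2_y(\R_+)}
\lesssim\|G\|_Y.\label{L4}
\end{gather}
\end{prop}

\begin{proof}
By density we may assume that $G\in C_c^\infty$. Fix $y$ and put
\[
\Phi(\eta):=y\eta-\frac{\eta^m}m,\qquad p:=\Phi'=y-\eta^{m-1},\qquad
\eta_0:=\begin{cases}r,&y\ge1,\\0,&y<1.\end{cases}
\]
Let $I\subset[0,\infty)$ be an interval on which $p\ne0$. Let $\psi$ be
$\eta^k$ with $0\le k\le m-2$, or $\eta^{m-2}/p^2$. Then $\psi/p$ is a real
rational function of bounded degree that vanishes at infinity, so it has
boundedly many intervals of monotonicity. One integration by parts gives the
van der Corput bound
\begin{equation}\label{vdc}
\Big|\int_I\psi e^{i\Phi}d\eta\Big|\lesssim\sup_I|\psi/p|,
\end{equation}
and the improper integrals below converge. Define
\[
A_k:=\int_0^\infty\eta^ke^{i\Phi}d\eta,\qquad
K_k(\zeta):=\begin{cases}
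\int_\zeta^\infty\eta^ke^{i\Phi}d\eta,&\zeta\ge\eta_0,\\[2pt]
-\int_0^\zeta\eta^ke^{i\Phi}d\eta,&0\le\zeta<\eta_0.
\end{cases}
\]
We have $\dy^kU=\sqrt{2/\pi}\,\Re\int_0^\infty(i\eta)^ke^{i\Phi}G\,d\eta$.
Integrating by parts on each side of $\eta_0$, we obtain
\begin{equation}\label{rep}
\dy^kU(y)=\sqrt{\frac2\pi}\,\Re\Big\{i^kA_kG(\eta_0)
+i^k\int_0^\infty K_k(\zeta)G'(\zeta)\,d\zeta\Big\}.
\end{equation}

\emph{Step 1: pointwise bounds.}
Let $y<1$. Then $|p|\sim(\lr{r}+\eta)^{m-1}$, except when $|y|<1$ and
$\eta<2$, where we estimate the integrand trivially. By \eqref{vdc},
$|K_k(\zeta)|\lesssim(\lr{r}+\zeta)^{k-m+1}$. Since $A_k=K_k(0)$, the
Cauchy-Schwarz inequality gives
\begin{equation}\label{left}
|\dy^kU(y)|\lesssim\lr{r}^{k-m+\frac32}\big(|G(0)|+\|G'\|_2\big).
\end{equation}

Let $y\ge1$ and put $\lambda:=r^{-\beta}\le1$. Now
$|p|\sim|\eta-r|(r+\eta)^{m-2}$, so that
$\eta^k/|p|\lesssim r^k\lambda^2/|\eta-r|$. We use \eqref{vdc} where
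$|\eta-r|\ge\lambda$ and the trivial bound where $|\eta-r|<\lambda$. This
yields
\begin{equation}\label{right}
|K_k(\zeta)|\lesssim\frac{r^k\lambda^2}{\lambda+|\zeta-r|},\qquad
|A_k|\lesssim r^k\lambda,\qquad
\|K_k\|_{L^2(\R_+)}\lesssim r^k\lambda^{\frac32}.
\end{equation}
Estimates \eqref{left} and \eqref{right} prove \eqref{L1} and the first half
of \eqref{L3}. They also prove \eqref{L2}, since
$|G(r)|\le r^{1/2}\|G'\|_2$ when $G(0)=0$.

The stationary phase formula \cite[Chapter VIII, \S1]{Stein} near $\theta=1$,
with one integration by parts elsewhere, gives for $y\ge1$
\[
A_0=r\int_0^\infty e^{ir^m(\theta-\theta^m/m)}d\theta
=\sqrt{\frac{2\pi}{m-1}}\,\lambda e^{i\phi(1,y)}+O(r^{1-m}).
\]
As $r^{1-m}=\lambda^2/r$, it follows that
\begin{equation}\label{E}
|E(y)|\lesssim\frac{\lambda^2}r\|G\|_Y
+\Big|\int_0^\infty K_0G'd\zeta\Big|\lesssim\lambda^{\frac32}\|G\|_Y .
\end{equation}
On $|y|\le1$, both \eqref{L3} and \eqref{L4} follow from \eqref{L1}. It
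remains to prove the two $L^2$ bounds on $|y|\ge1$.

\emph{Step 2: $L^2$ bounds.}
We integrate by parts in $K_0$ and apply \eqref{vdc} with
$\psi=\eta^{m-2}/p^2$. For $|y|\ge1$ and $p(\zeta)\neq0$ this gives
\begin{equation}\label{second}
K_0(\zeta)=\frac{ie^{i\Phi(\zeta)}}{p(\zeta)}-\frac iy\mathbf 1_{\zeta<\eta_0}
+O\Big(\sup\frac{\eta^{m-2}}{|p|^3}\Big),
\end{equation}
where the supremum is over the interval that defines $K_0(\zeta)$. Define $F$
by $\wh F:=\mathbf 1_{\R_+}e^{-i\omega}G'$. It does not depend on $y$, and
$\|F\|_2\le\|G'\|_2$.

Let $y\le-1$. The error in \eqref{second} is $O((r+\zeta)^{1-2m})$. The
leading part $iG(0)/y$ of $A_0G(0)$ is purely imaginary, so it drops out of
\eqref{rep}. Therefore
\[
|yU(y)|\lesssim\Big|\int_\R\frac{e^{iy\zeta}\wh F(\zeta)}{1+|\zeta/r|^{m-1}}
\,d\zeta\Big|+r^{\frac12-m}\|G\|_Y
\lesssim\M F(y)+|y|^{-1}\|G\|_Y.
\]
In the last step we used that $(1+|\zeta|^{m-1})^{-1}$ belongs to $W^{2,1}$,
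so that its inverse Fourier transform is $O(\lr{z}^{-2})$. This proves
\eqref{L3}.

Let $y\ge1$. We claim that for all $\zeta>0$
\begin{equation}\label{model}
\frac{K_0(\zeta)}{\lambda^2}=\frac{ie^{i\Phi(\zeta)}}{(m-1)(r-\zeta+i\lambda)}
+O\Big(\frac\lambda{\lambda^2+(r-\zeta)^2}+\frac1{r+\zeta}\Big).
\end{equation}
For $|\zeta-r|\le\lambda$, the left side and the main term are both
$O(1/\lambda)$, by \eqref{right}. For $|\zeta-r|>\lambda$, the error in
\eqref{second} is $O(\lambda^4|\zeta-r|^{-3})$, and $1/y=\lambda^2/r$.
Moreover,
\[
\frac1{\lambda^2p(\zeta)}=\frac1{(m-1)(r-\zeta)}+O\Big(\frac1{r+\zeta}\Big),
\]
as one sees by scaling to $r=1$, where the poles cancel. Replacing $r-\zeta$
by $r-\zeta+i\lambda$ costs $O(\lambda|r-\zeta|^{-2})$. This proves
\eqref{model}.

Since $i(r-\zeta+i\lambda)^{-1}=\int_0^\infty e^{iz(r-\zeta)-\lambda z}dz$, we
have
\[
\Big|\int_\R\frac{e^{iy\zeta}\wh F(\zeta)}{r-\zeta+i\lambda}\,d\zeta\Big|
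\lesssim\int_0^\infty e^{-\lambda z}|F(y-z)|\,dz\lesssim\lambda^{-1}\M F(y).
\]
Inserting \eqref{model} into \eqref{E}, we arrive at
\[
r^\beta|E(y)|\lesssim\M F(y)+r^{-\beta}\Big(\M G'(r)
+\int_0^\infty\frac{|G'(\zeta)|}{r+\zeta}\,d\zeta+\frac{\|G\|_Y}r\Big).
\]
The bracket has norm $O(\|G\|_Y)$ in $L^2((1,\infty),dr)$, by the maximal
theorem and Hilbert's inequality (the kernel $(r+\zeta)^{-1}$ is bounded on
$L^2(\R_+)$). Since $dy=(m-1)r^{2\beta}dr$, this proves \eqref{L4}.
\end{proof}

We also recover a known dispersive estimate \cite{SSS,KPV}.

\begin{cor}\label{cor}
For $t>0$ we have
$\|\dx\lp(t)f\|_\infty\lesssim t^{-2/m}\|f\|_1\lesssim t^{-2/m}\|f\|_{\Sigma^0}$.
In particular, every solution with $\lp(-t)u\in C([0,T];\Sigma^0)$ is
admissible, with $K\lesssim\sup_t\|\lp(-t)u(t)\|_{\Sigma^0}$.
\end{cor}

\begin{proof}
Apply \eqref{L1} with $k=1\le\beta$ and $G=\sigma(\cdot/R)$, where $\sigma$ is
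a real even bump function with $\sigma(0)=1$. Letting $R\to\infty$, we see
that $\dx\lp(1)$ has a bounded convolution kernel. The claim follows by
scaling.
\end{proof}

\section{Bounds for the profile}\label{S:profile}

\begin{prop}\label{prop:apriori}
Let $u$ be admissible on $[0,T]$, with $\|u_0\|_{\Sigma^0}\le\eps\ll1$. Then
\eqref{adm} holds with $K\lesssim\eps$. For $1\le\tau\le t\le T$ we have
\begin{gather}
\|G(t)\|_Y\lesssim\eps,\qquad\|V(t)\|_2\lesssim\eps t^{-m\rho},\label{P1}\\
\big\||\xi|^\beta(g(t)-g(\tau))\big\|_2\lesssim\eps\tau^{-\frac{2\beta+1}{2m}},
\qquad
|g(t,\xi)-g(\tau,\xi)|\lesssim\eps(\tau^{\frac1m}|\xi|)^{-\frac\beta2}.\label{P2}
\end{gather}
All constants are independent of $T$.
\end{prop}

\begin{proof}
First let $t\le\min(1,T)$. By Lemma \ref{lem:energy}, the function
$N(t):=\sup_{\tau\le t}\|\lp(-\tau)u(\tau)\|_{\Sigma^0}$ is continuous.
Corollary \ref{cor} and \eqref{short} give $\int_0^tb\lesssim N^{m-1}$ and
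$\|tu^m\|_2\lesssim N^m$. By the conservation of $\|u\|_2$ and \eqref{energy},
\[
N\le\eps e^{CN^{m-1}}+CN^m .
\]
Hence $N\le2\eps$ by continuity, and \eqref{adm} holds with $K\lesssim\eps$
for these times. If $T\geq1$, we also get
$\|\Lambda u(1)\|_2+\|G(1)\|_Y\lesssim\eps$.

For $t\ge1$, the norm $\|G(t)\|_Y$ is continuous in $t$. It therefore suffices
to prove \eqref{P1} and \eqref{P2} on an interval $[1,T']$ where
\[
\|G(t)\|_Y\le\delta:=\eps^{1/2}.
\]
The bound $K\lesssim\eps$ then follows from \eqref{P1} and \eqref{L1} with
$k=1$.

By \eqref{L1}, we have $b(t)\lesssim\delta^{m-1}t^{-1}$ and
$|\dy^k(U^m)|\lesssim\delta^m\lr{r}^{k-m\beta}$ for $k\le m-2=2\beta$. Recall
that $|dy|\sim r^{2\beta}dr$. Both exponents $2\beta-m\beta$ and
$2(2\beta-m\beta)+2\beta$ are at most $-2$, because $m\ge4$. Consequently,
\begin{equation}\label{Um}
\|U^m\|_1+\|U^m\|_{H^{m-2}}\lesssim\delta^m.
\end{equation}
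Since $C\delta^{m-1}\le\eps$, estimate \eqref{energy} gives
\[
\|V(t)\|_2=t^{-\frac1{2m}}\|\Lambda u(t)\|_2
\lesssim\eps t^{-\frac1{2m}+\eps}=\eps t^{-m\rho}.
\]
Then \eqref{key} and \eqref{Um} give
$\|\partial_\eta G\|_2\lesssim\eps+\delta^m\lesssim\eps$.

It remains to estimate $g$ itself. By \eqref{duh},
$|\dt g(t,\xi)|=t^{-1}|\eta\,\wh{U^m}(t,\eta)|$ with $\eta=t^{1/m}\xi$. Since
$\beta+1\le m-2$, estimate \eqref{Um} implies
\begin{equation}\label{dtg}
|\dt g|\lesssim\delta^mt^{-1+\frac1m}|\xi|,\qquad
\big\||\xi|^\beta\dt g\big\|_2\lesssim\delta^mt^{-1-\frac{2\beta+1}{2m}}.
\end{equation}
Integrating the second bound gives the first half of \eqref{P2}. Now let
$\tau\le t\le2\tau$ and $h:=g(t)-g(\tau)\in H^1$. We have
$\|h'\|_2\lesssim\delta\tau^{1/(2m)}$, and therefore
\[
|h(\xi)|^2\le2\int_{|\zeta|\ge|\xi|}|hh'|\,d\zeta
\le2|\xi|^{-\beta}\big\||\zeta|^\beta h\big\|_2\|h'\|_2
\lesssim\delta^{m+1}(\tau^{\frac1m}|\xi|)^{-\beta}.
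\]
Together with the first bound in \eqref{dtg}, this shows that
\[
|g(t,\xi)-g(\tau,\xi)|\lesssim\eps\min\Big\{\tau^{\frac1m}|\xi|,\
(\tau^{\frac1m}|\xi|)^{-\frac\beta2}\Big\},\qquad\tau\le t\le2\tau.
\]
The right side is summable over dyadic $\tau$, uniformly in $\xi$. Summing, we
obtain $\|g(t)-g(1)\|_\infty\lesssim\eps$, which completes \eqref{P1}, and
also the second half of \eqref{P2}.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

By the reflection symmetry we need only consider $t\ge0$.

\emph{Existence, uniqueness, and decay.}
Uniqueness follows from Corollary \ref{cor} and Lemma \ref{lem:diff}. For
existence we use the classical local theory for regular data
\cite{Kato,Saut,ABFS}, in the following form. Each real $u_0\in H^2$ gives a
solution $u\in C([0,T^*);H^2)$ with $T^*>0$, and $\|u(t)\|_{W^{1,\infty}}$ is
unbounded as $t\to T^*$ if $T^*<\infty$. This is the usual energy method, in
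which the skew-adjoint dispersive term drops out and leaves
$\frac d{dt}\|u\|_{H^2}^2\lesssim\|u\|_{W^{1,\infty}}^{m-1}\|u\|_{H^2}^2$.

Choose real Schwartz functions $u_{0,n}\to u_0$ in $\Sigma^0$ with
$\|u_{0,n}\|_{\Sigma^0}\le\eps$. The corresponding solutions $u_n$ are
admissible on compact subintervals of their lifespans. By Proposition
\ref{prop:apriori}, they satisfy \eqref{adm} with $K\lesssim\eps$, so they are
global by \eqref{short}. By Lemma \ref{lem:diff}, they converge in
$C([0,T];L^2)$ for every $T$. The limit $u$ satisfies \eqref{adm}, and
$u_n^m\to u^m$ in $L^1((0,T);L^2)$ by \eqref{short}. Thus $u$ is an admissible
solution. Lemma \ref{lem:energy} gives $\lp(-t)u\in C([0,\infty);\Sigma^s)$,
and Proposition \ref{prop:apriori} applies to $u$ for every $T$.

Since $\|G(t)\|_Y\lesssim\eps$, estimates \eqref{L1} and \eqref{L3} become
\eqref{decay} and (i) in the original variables.

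\emph{The self-similar region.}
For $t'\ge t\ge1$, put $Z:=U(t)-U(t')$ and $H:=G(t)-G(t')$. Then $H(0)=0$, so
\eqref{L2} gives
\begin{equation}\label{Z}
|Z(y)|\lesssim\lr{r}^{\frac12-\beta}\|H'\|_2\le\|H'\|_2 .
\end{equation}
By \eqref{L1}, $|U|^{m-1}\lesssim\eps^{m-1}\lr{y}^{-\beta}$ at both times, and
$\lr{y}^{-\beta}\in L^2$. Subtracting the identities \eqref{key} at $t$ and
$t'$, we find
\[
\|H'\|_2\le\|V(t)\|_2+\|V(t')\|_2+m\|U(t)^m-U(t')^m\|_2
\lesssim\eps t^{-m\rho}+\eps^{m-1}\|H'\|_2.
\]
The last term can be absorbed, so $\|H'\|_2\lesssim\eps t^{-m\rho}$. By
\eqref{Z}, $U(t)$ converges uniformly to a function $Q$ with
$\|Q\|_\infty\lesssim\eps$, and
\[
|U(t,y)-Q(y)|\lesssim\eps t^{-m\rho}\lr{r}^{\frac12-\beta}.
\]
This contains the first bound in (ii). The second follows because
$r\lesssim t^\rho$ on $\Xz$ and
$\int_0^{Ct^\rho}\lr{r}^{1-2\beta}r^{2\beta}dr\lesssim t^{2\rho}$.

Since $|H(\eta)|\le|\eta|^{1/2}\|H'\|_2$, the uniformly bounded functions
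$\wh U(t)$ converge locally uniformly to $\wh Q$. In particular,
$|\dy|^{m-1}Q=\F^{-1}[|\eta|^{m-1}\wh Q]$ is well defined, and every term in
the first identity of \eqref{key} converges in $\mathcal S'$. As $V(t)\to0$ in
$L^2$, the limit is \eqref{ode}.

\emph{The oscillatory region.}
By \eqref{P2}, the limit $W(\xi):=\lim_{t\to\infty}g(t,\xi)$ exists for
$\xi\neq0$. It inherits from $g$ the symmetry $W(-\xi)=\ol{W(\xi)}$ and, by
Fatou's lemma, the bound $\|W\|_{L^\infty\cap L^2}\lesssim\eps$. Put
$D(\eta):=(g(t)-W)(t^{-1/m}\eta)$. Passing to the limit in \eqref{P2} gives
\begin{equation}\label{D}
\big\||\eta|^{\frac\beta2}D\big\|_\infty+\big\||\eta|^\beta D\big\|_2
\lesssim\eps.
\end{equation}
Since $|\err_\xi|=|D(t^{1/m}\xi)|$, these are the bounds for $\err_\xi$.

For $x>0$ we have $(x/t)^{1/(m-1)}=t^{-1/m}r$ and $\phi(t,x)=\phi(1,y)$. Hence
\[
t^{\frac1m}\err_x=E(y)+\frac2{\sqrt{m-1}}\,r^{-\beta}\,
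\Re\{D(r)e^{i\phi(1,y)}\},
\]
where $E$ is the error in Proposition \ref{prop:lin} for $G=G(t)$. The bounds
for $\err_x$ follow from \eqref{L4}, \eqref{D}, and
$dy=(m-1)r^{2\beta}dr$.

Finally, either expansion determines $W$. For the frequency expansion, fix
$\xi$ and let $t\to\infty$. If $W_1$ also satisfies the spatial expansion,
then $\Re\{(W-W_1)(\xi)e^{i\phi}\}\to0$ along almost every ray
$x=t\xi^{m-1}$, outside a null set of times. On such a ray
$\phi=\frac{m-1}mt\xi^m-\frac\pi4$, which forces $W_1(\xi)=W(\xi)$. This
completes the proof of Theorem \ref{thm}. \qed

\end{document}
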